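# Null hypersurfaces in accelerating and multi-black-hole spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasi-spherical light cones of Kerr-(A)dS are known to have no caustics for $r>0$. We extend this result to rotating black holes with charge, acceleration and either sign of the cosmological constant. We construct an analytic, caustic-free double null foliation that runs from conformal infinity through every horizon down to an explicit radius $r_0$, and we prove that $r_0$ cannot be lowered. We then dispense with separability. For asymptotically flat, stationary, axisymmetric electrovacuum with any number of non-degenerate black holes, we show that the optical metric of rays with zero angular momentum is negatively curved. This gives a caustic-free double null foliation of the whole exterior, apart from the axis segments between the holes.

---

The Kerr metric [1] belongs to two larger families of Einstein-Maxwell solutions. The Plebański-Demiański metrics [2,3] add charge, acceleration and a cosmological constant. The multi-black-hole solutions [4] place several rotating charged holes on one axis, held apart by struts.

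Pretorius and Israel [5] foliated Kerr by null hypersurfaces with no caustics for $r>0$, and Al Balushi and Mann [6] did the same for Kerr-(A)dS. Such foliations have since been used to study Cauchy horizons [7] and holographic complexity [8]. Both proofs use monotonicity in the mass to compare with empty spacetime. Imseis, Al Balushi and Mann [9] applied this monotonicity to Kerr-Newman-AdS and reported caustics only inside the inner horizon, although the massless comparison metric is then no longer AdS. Zhang and Jiang [10] stated, without giving the calculation, that it also holds for slow acceleration. Noda and Ong [11] related caustics to closed null curves. Franzen and Girão [12] proved smoothness at the axis between the inner and outer horizons of Kerr-Newman-dS.

Here we settle the problem for accelerating Kerr-Newman-(A)dS black holes, with the optimal radial range. A rearrangement inequality takes the place of monotonicity in the mass, and the results of [5,6] follow as special cases. We also treat multi-black-hole spacetimes, where no separation of variables is available. The key there is a curvature inequality of the kind found by Yurtsever [13] for the explicit, static Majumdar-Papapetrou two-centre metric. We derive it from the field equations, with rotation included.

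Section I sets up the eikonal equation, and section II reduces its angular part to that of Kerr. Section III describes the generators, section IV proves the absence of caustics, and section V gives Kruskal coordinates. Section VI treats several black holes. One estimate is deferred to the Appendix.

## I. Preliminaries

The accelerating Kerr-Newman-(A)dS metric is [3]

$$
ds^2=\frac1{\Omega^2}\Big[-\frac{\Delta_r}{\Sigma^2}(dt-a\sin^2\theta\,d\phi)^2+\frac{\Sigma^2}{\Delta_r}dr^2+\frac{\Sigma^2}{\Delta_\theta}d\theta^2+\frac{\Delta_\theta\sin^2\theta}{\Sigma^2}\big(a\,dt-(r^2+a^2)d\phi\big)^2\Big], \tag{1}
$$

with $\Omega=1-\alpha r\cos\theta$, $\Sigma^2=r^2+a^2\cos^2\theta$ and

$$
\begin{aligned}
\Delta_r&=(r^2-2mr+a^2+q^2)(1-\alpha^2r^2)-\tfrac{\Lambda}{3}r^2(r^2+a^2),\\
\Delta_\theta&=1-2\alpha m\cos\theta+\big[\alpha^2(a^2+q^2)+\tfrac{\Lambda}{3}a^2\big]\cos^2\theta .
\end{aligned} \tag{2}
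$$

Here $m>0$, $\alpha\ge0$ is the acceleration, and $q^2$ is the sum of the squared electric and magnetic charges. For $a=0$ a purely radial tortoise coordinate exists, so we take $a>0$ and choose units with $a=1$.

We make two assumptions. The first is that, for all $\theta$,

$$
\Delta_\theta>\max(0,1-\Xi)\sin^2\theta,\qquad \Xi\equiv1+\frac{\Lambda}{3(1+\alpha^2)} . \tag{3}
$$

At $\theta=\pi/2$ this gives $\Xi>0$. For $\Lambda\ge0$, (3) is just the signature condition. For $\Lambda<0$ it also says that the $\phi$-circles are spacelike at conformal infinity (see section II), and when $\alpha=0$ it is the usual bound $a<L$.

The second assumption, needed only if $\alpha>0$, is that a black hole is present: $\Delta_r$ has at least two zeros in $0<r<1/\alpha$, counted with multiplicity. Extremal holes are allowed.

Put $r=\cot\psi$ and $\psi_\alpha=\arctan\alpha$. Conformal infinity is the surface $\tan\psi=\alpha\cos\theta$, which lies in $|\psi|\le\psi_\alpha$. The coordinate $\psi$ covers the part of the spacetime that continues through $r=\infty$ when $\alpha\cos\theta<0$.

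The level sets of $v=t+r_*$ and $u=t-r_*$ are null when $r_*(r,\theta)$ satisfies

$$
\Delta_r(\partial_rr_*)^2+\lambda=\frac{(r^2+1)^2}{\Delta_r},\qquad \lambda\equiv\Delta_\theta(\partial_\theta r_*)^2+\frac{\sin^2\theta}{\Delta_\theta}. \tag{4}
$$

We separate the part of $r_*$ that diverges at the horizons by writing

$$
r_*=\bar r+s(\psi,\theta),\qquad \bar r=\int\frac{r^2+1}{\Delta_r}\,dr,\qquad y(\psi)=\frac{\Delta_r}{(r^2+1)^2}. \tag{5}
$$

Then (4) becomes $y(\partial_\psi s)^2-2\partial_\psi s+\lambda=0$. We define the quasi-spherical light cones by the initial value problem

$$
\partial_\psi s=\frac{\lambda}{1+\sqrt{1-\lambda y}},\qquad s(\psi_\alpha,\theta)=0. \tag{6}
$$

This equation is regular at the horizons $y=0$. It does not involve $\Omega$, so we may solve it on whole spheres of constant $\psi$ and then restrict to the spacetime.

The functions $t\pm\bar r$ are the ordinary Eddington-Finkelstein coordinates. Wherever $s$ is analytic, $v$ is therefore analytic with $dv\ne0$ in the ingoing extension, and so is $u$ in the outgoing one. Their level sets are then embedded null hypersurfaces without caustics. The question is how far $s$ extends.

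## II. Reduction to the Kerr angular problem

Let $x=\cos\theta$, $\hat m=m/\Xi$, $\hat q^2=q^2/\Xi$ and $d=\alpha^2(1+\hat q^2)$, and define

$$
p(x)=1-2\alpha\hat mx+dx^2,\qquad D(\psi)=1-\hat m\sin2\psi+\hat q^2\sin^2\psi,\qquad w(\psi)=(1+\alpha^2)(\sin^2\psi-\sin^2\psi_\alpha). \tag{7}
$$

Expanding (2) gives

$$
\Delta_\theta=(1-\Xi)(1-x^2)+\Xi p,\qquad y=1-\Xi+\Xi Dw . \tag{8}
$$

By (3), $p>0$ on $[-1,1]$. We also have

$$
D(\arctan\alpha x)=\frac{p(x)}{1+\alpha^2x^2}. \tag{9}
$$

Set $A=\sqrt{p(1)p(-1)}$, and define $x_0\in[0,1)$ by $(1+x_0)^2/(1-x_0)^2=p(-1)/p(1)$. Two quadratics that agree at $x=\pm1$ differ by a multiple of $1-x^2$, so

$$
p(x)=C(1-x^2)+A\frac{(1-x_0x)^2}{1-x_0^2},\qquad A+2C=1-d. \tag{10}
$$

Reversing this polynomial identity and putting $\nu=\alpha r$ gives

$$
(\alpha^2+\nu^2)D=\nu^2-2\alpha\hat m\nu+d=-C(1-\nu^2)+A\frac{(\nu-x_0)^2}{1-x_0^2}. \tag{11}
$$

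Now introduce a new polar angle by $\cos\vartheta=(x-x_0)/(1-x_0x)$. This is an analytic diffeomorphism of the sphere, with $d\vartheta/\sin\vartheta=d\theta/\sin\theta$. Equation (10) reads $p/(1-x^2)=C+A/\sin^2\vartheta$. Hence

$$p_0\equiv A+C\in(0,1]$$

is the minimum of $p/(1-x^2)$, attained only at $x_0$. With $B=\Xi A$ and $c=1-\Xi+\Xi C$ we obtain

$$
\lambda=\sigma(\partial_\vartheta s)^2+\frac{\sin^2\vartheta}{\sigma},\qquad \sigma\equiv\Delta_\theta\frac{\sin^2\vartheta}{\sin^2\theta}=B+c\sin^2\vartheta>0,\qquad y=c+BY,\qquad Y\equiv\frac{Dw-C}{A}. \tag{12}
$$

In these variables

$$
g_{\phi\phi}=\frac{B(r^2+1)^2\sin^4\theta}{\Omega^2\Sigma^2}\Big(\frac1{\sin^2\vartheta}-Y\Big). \tag{13}
$$

This has the sign of $p/(1-x^2)-Dw$. At conformal infinity $w\le0$, so by (9) it has the sign of $p$, as claimed after (3).

## III. Properties of the null generators

Along the characteristics of (6), with $\xi=\partial_\vartheta s$,

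$$
\frac{d\vartheta}{d\psi}=-\frac{\partial_\xi\lambda}{2\sqrt{1-\lambda y}},\qquad \frac{d\xi}{d\psi}=\frac{\partial_\vartheta\lambda}{2\sqrt{1-\lambda y}},
$$

so $\lambda$ is conserved. Label a generator by its angle $\vartheta_*$ at $\psi_\alpha$, where $\xi=0$, and put $k=\sin^2\vartheta_*$. Then (12) gives

$$
\lambda=\frac{k}{B+ck},\qquad 1-\lambda y=\frac{B(1-kY)}{B+ck},\qquad \sigma^2\xi^2=\frac{B(k-\sin^2\vartheta)}{B+ck}. \tag{14}
$$

All the characteristics therefore exist, and are analytic in $(\psi,\vartheta_*)$, as long as $Y<1$. They satisfy

$$
\Big(\frac{d\vartheta}{d\tau}\Big)^2=k-\sin^2\vartheta,\qquad \frac{d^2\vartheta}{d\tau^2}=-\sin\vartheta\cos\vartheta,\qquad \tau=\int_{\psi_\alpha}^{\psi}\frac{d\psi'}{\sqrt{1-kY(\psi')}}. \tag{15}
$$

The second equation follows from the first unless $\vartheta$ is constant. That happens only for $k=0,1$, where it holds trivially.

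Thus $\Lambda$ affects these orbits only by rescaling $m$ and $q^2$, a rotating analogue of Islam's observation for Schwarzschild-de Sitter [14]. For $\alpha=0$ we have $\vartheta=\theta$, the initial sphere is $r=\infty$, and $k=\Xi\lambda/[1-(1-\Xi)\lambda]$. When also $q=0$, these are the generators of [6].

Let $J=\partial\vartheta/\partial\vartheta_*$ at fixed $\psi$. Since $\vartheta_*$ is constant along the generators, its gradient is orthogonal to that of $r_*$. Computing the two norms from (12) and (15) gives

$$
ds^2=\frac{\Sigma^2}{\Omega^2(1-Y\sin^2\vartheta)}\Big[-\frac{y\sigma}{B}\,du\,dv+\frac{(1-kY)J^2}{B+ck}\,d\vartheta_*^2\Big]+g_{\phi\phi}(d\phi-\omega\,dt)^2, \tag{16}
$$

where $\omega=-g_{t\phi}/g_{\phi\phi}$.

## IV. The absence of caustics

Regard $\vartheta$ as an angle on the full meridian circle. The map $\vartheta_*\mapsto\vartheta$ is odd, commutes with $\vartheta\mapsto\pi-\vartheta$, and fixes the multiples of $\pi/2$. Suppose that $Y<1$ and $J>0$ on a $\psi$-interval containing $\psi_\alpha$. The map is then a diffeomorphism for each $\psi$, and the method of characteristics gives an analytic solution $s$ of (6). Being even and periodic in $\vartheta$, this solution is analytic in $\cos\theta$, including at the axis.

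We will use this criterion to prove the following. Let $r_0$ be the largest root of

$$
\Delta_r=(r^2+1)^2\min_\theta\frac{\Delta_\theta}{\sin^2\theta}, \tag{17}
$$

which by (12) is the equation $Y=1$.

*The radius $r_0$ is non-negative and lies below every positive zero of $\Delta_r$. The function $s$ is analytic on the whole region between conformal infinity and $r=r_0$, so the light cones have no caustics there. For any $r_1<r_0$, the region $r>r_1$ admits no $C^1$ function with nowhere vanishing null gradient.*

The proof first reduces $J>0$ to a condition on $Y$ alone, and then verifies that condition.

### A. A criterion for $J>0$

Let $I$ be the closed interval between $\psi_\alpha$ and $\psi$, and let $|\cdot|$ denote length. We claim that $J>0$ at $\psi$, provided that $Y<1$ on $I$, $|I|<\pi/2$, and

$$
\big|\{\psi'\in I:\ Y(\psi')>\sin^2\eta\}\big|\le\frac\pi2-\eta\qquad\text{for }0\le\eta\le\frac\pi2 . \tag{18}
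$$

By (18), each superlevel set of $Y$ on $I$ is no longer than the corresponding superlevel set of $\sin^2\eta$ on $[\pi/2-|I|,\pi/2]$. Integrating over the levels gives

$$
\int_IG(Y)\,d\psi'\le\int_{\pi/2-|I|}^{\pi/2}G(\sin^2\eta')\,d\eta' \tag{19}
$$

for every continuous nondecreasing $G\ge0$ on $(-\infty,1]$.

Take $0\le\vartheta_*<\pi/2$ and write $f(Y)=(1-kY)^{-1/2}$. The usual pendulum substitution solves (15):

$$
\sin\vartheta=\sin\vartheta_*\sin\eta,\qquad \int_\eta^{\pi/2}f(\sin^2\eta')\,d\eta'=\int_If(Y)\,d\psi' . \tag{20}
$$

Choosing $G=f$ in (19) shows that $\eta\ge\pi/2-|I|>0$.

Next differentiate the second equation of (20) in $k$, using $2k\,\partial_kf=f^3-f$, and subtract $f_\eta^2-1$ times the undifferentiated equation, where $f_\eta=f(\sin^2\eta)$. This gives

$$
2kf_\eta\,\partial_k\eta=\int_\eta^{\pi/2}(f^3-f_\eta^2f)(\sin^2\eta')\,d\eta'-\int_I(f^3-f_\eta^2f)(Y)\,d\psi' . \tag{21}
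$$

The function $G=f\max(f^2-f_\eta^2,0)$ is nondecreasing, vanishes below $\sin^2\eta$, and dominates $f^3-f_\eta^2f$. For this $G$, the right side of (19) is the first integral in (21). Hence $\partial_k\eta\ge0$, and (20) yields

$$
J\cos\vartheta\ge\cos\vartheta_*\sin\eta>0 .
$$

At $\vartheta_*=\pi/2$, linearizing (15) gives $J=\cosh\tau>0$. Symmetry covers the remaining angles, which proves the claim.

### B. The region $r\le1/\alpha$

On $[\psi_\alpha,\pi/2]$ the function $w$ increases from $0$ to $1$, while $Dw$ goes from $0$ to $1+\hat q^2\ge p_0$. Let $\psi_0$ be the first point of this interval at which $Dw=p_0$, that is, $Y=1$. Put $D_0=D(\psi_0)$, so that $D_0\ge p_0$.

The derivative $D'=\hat q^2\sin2\psi-2\hat m\cos2\psi$ changes sign exactly once on $[0,\pi/2]$. It passes from negative to positive at some $\psi_m\le\pi/4$. At $\psi_1=\arctan\alpha x_0\le\psi_\alpha$, equation (9) gives

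$$
D(\psi_1)\le\frac{p(x_0)}{1-x_0^2}=p_0\le D_0 .
$$

It follows that $\psi_0>\psi_m$ and that $D\le D_0$ on $[\psi_\alpha,\psi_0]$. On that interval, therefore,

$$
A(1-Y)=p_0-Dw\ge D_0\,[w(\psi_0)-w(\psi)]=(1+\alpha^2)D_0\sin(\psi_0+\psi)\sin(\psi_0-\psi). \tag{22}
$$

Let $\nu_0=\alpha\cot\psi_0\in[0,1)$. Using (11) with $-C=A-p_0$, and then $p_0\le D_0$, we find

$$
A(1-\nu_0^2)\le(\alpha^2+\nu_0^2)D_0+p_0(1-\nu_0^2)\le(1+\alpha^2)D_0 .
$$

Moreover, $\tan\psi\ge\alpha$ implies $(1-\nu_0)\sin(\psi_0+\psi)\ge(1+\nu_0)\sin(\psi_0-\psi)$. Inserting both bounds in (22) gives

$$
Y(\psi)\le\cos^2(\psi_0-\psi),\qquad \psi_\alpha\le\psi\le\psi_0 . \tag{23}
$$

So $Y>\sin^2\eta$ requires $\psi_0-\psi<\pi/2-\eta$. The criterion of subsection A thus holds for all $\psi_\alpha\le\psi<\psi_0$.

When $\alpha>0$ there remains the range $|\psi|\le\psi_\alpha$, which contains conformal infinity. The Appendix verifies the criterion there. Hence $s$ is analytic for $-\psi_\alpha\le\psi<\psi_0$, and $r_0=\cot\psi_0$.

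### C. Optimality of $r_0$

Since $\psi_0>\psi_m$, we have $Y'>0$ on $[\psi_0,\pi/2]$. Thus $y\ge B+c>0$ for $0\le r\le r_0$, and no horizon lies in that range.

By (13), the circles $\vartheta=\pi/2$ are closed timelike curves at all radii slightly below $r_0$. A $C^1$ function has a critical point along any closed curve, whereas a nonzero null covector cannot annihilate a timelike vector (see also [15]). This completes the proof.

For $\alpha=0$, restoring $a$, equation (17) becomes

$$
\Xi\,r_0^2(r_0^2+a^2)=a^2(q^2-2mr_0). \tag{24}
$$

In general $r_0=0$ exactly when $1+\hat q^2=p_0$, which means $q=0$ and $x_0=0$, or equivalently $q=\alpha=0$. Kerr-(A)dS is therefore the only case in which such a foliation covers all of $r>0$. In particular acceleration alone obstructs it, in contrast with the conclusion drawn for $q=0$ in [10].

## V. Kruskal coordinates

Let $r_i>r_0$ be a simple zero of $\Delta_r$, and put $\kappa=\Delta_r'(r_i)/[2(r_i^2+1)]$. The standard horizon coordinates [16] are

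$$
U_0=-e^{-\kappa(t-\bar r)},\qquad V_0=e^{\kappa(t+\bar r)},\qquad \varphi=\phi-\frac{t}{r_i^2+1}.
$$

As in Kerr, $r$ is an analytic function of $U_0V_0$, and the metric is analytic in $(U_0,V_0,\theta,\varphi)$. The functions $U_0$ and $V_0$ are not null, but

$$
U=-e^{-\kappa u}=e^{\kappa s}U_0,\qquad V=e^{\kappa v}=e^{\kappa s}V_0 \tag{25}
$$

are. At fixed $\theta$, the Jacobian of this change is

$$e^{2\kappa s}(1-y\,\partial_\psi s)=e^{2\kappa s}\sqrt{1-\lambda y}>0.$$

So $U$ and $V$ are analytic null coordinates across both sheets of the horizon and its bifurcation sphere.

## VI. Light cones of several black holes

We now set $\Lambda=0$ and consider a stationary axisymmetric Einstein-Maxwell exterior in Weyl-Papapetrou form,

$$
ds^2=-N^2dt^2+R^2(d\phi-\omega\,dt)^2+\bar g,\qquad NR=\rho,\qquad \bar g=\frac{e^{2\gamma}}{R^2}(d\rho^2+dz^2), \tag{26}
$$

on the half-plane $\rho>0$. The line $\rho=0$ consists of $n\ge1$ horizon intervals, $n-1$ inner axes between them, and two semi-infinite axes $\mathcal A_\pm$.

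We use the standard reduction of the field equations [4]. The function $R$, the twist potential $\chi_0$ and the electromagnetic potentials $\chi_1,\chi_2$ define a map $\Phi$ into the complex hyperbolic plane, with metric

$$
R^{-2}(dR^2+d\chi_1^2+d\chi_2^2)+R^{-4}(d\chi_0+\chi_1d\chi_2-\chi_2d\chi_1)^2 .
$$

Its sectional curvatures lie in $[-4,-1]$. Put $X=\rho\,\partial_\rho\Phi$ and $Z=\rho\,\partial_z\Phi$, and let $\nabla$ be the covariant derivative along $\Phi$. Then

$$
\nabla_\rho X+\nabla_zZ=0,\qquad \nabla_\rho Z-\nabla_zX=\frac Z\rho,\qquad \rho\,\partial_\rho\gamma=|X|^2-|Z|^2,\qquad \rho\,\partial_z\gamma=2\langle X,Z\rangle . \tag{27}
$$

The first equation is the harmonic map equation, and the second is an identity.

We assume the usual regularity and fall-off conditions, allowing conical struts on the inner axes:

1. The fields $\bar g,N,R$ extend smoothly to the boundary of the orbit space, which has right-angled corners at the poles of the horizons. $N$ vanishes exactly on the horizons and $R$ exactly on the axes, each with nonzero gradient. Both $\bar g$ and $N$ extend smoothly by reflection across each axis.
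2. The twist and electromagnetic term $W=|d\Phi|_{\bar g}^2-|d\log R|_{\bar g}^2$ is locally bounded up to the boundary.
3. As $\varrho=\sqrt{\rho^2+z^2}\to\infty$, we have $N\to1$, $e^\gamma/R\to1$, $|dN|=o(\varrho^{-1})$ and $W=o(\varrho^{-2})$.

The surfaces $t\pm r_*=\text{const}$ are null exactly when $r_*$ has unit gradient in the optical metric $h=\bar g/N^2$. We prove the following.

*The Gaussian curvature $K$ of $h$ is negative for $\rho>0$. There is a solution $r_*$, with $r_*/\varrho\to1$ at infinity, that is smooth on the entire exterior with the inner axes removed. For $n\ge2$, no solution $r_*(\rho,z)$ is smooth on the exterior and across all the axes.*

### A. The sign of the curvature

Let $E=|X|^2+|Z|^2$ and $\Delta_0=\partial_\rho^2+\partial_z^2$. Equations (27) give $\Delta_0\gamma=-E/\rho^2$. Since $h=e^{2\gamma}\rho^{-2}(d\rho^2+dz^2)$,

$$
K=-\rho^2e^{-2\gamma}\Delta_0(\gamma-\log\rho)=e^{-2\gamma}(E-1). \tag{28}
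$$

We must show that $E<1$. Han, Khuri, Weinstein and Xiong [17] recently applied a maximum principle to the Weyl conformal factor in their proofs of black hole uniqueness. Here we need the sign of its Laplacian, and we apply a maximum principle to $E$ instead.

Differentiating (27), with $\mathcal R$ the curvature operator of the target, gives

$$
\begin{aligned}
\rho^2(\nabla_\rho^2+\nabla_z^2)X&=\rho\nabla_\rho X-\mathcal R(X,Z)Z,\\
\rho^2(\nabla_\rho^2+\nabla_z^2)Z&=\rho\nabla_\rho Z-Z+\mathcal R(X,Z)X .
\end{aligned}
$$

By (27) there are vectors $P,Q$ with

$$
\rho\nabla_\rho X=-\rho\nabla_zZ=P,\qquad \rho\nabla_zX=Q-\tfrac12Z,\qquad \rho\nabla_\rho Z=Q+\tfrac12Z .
$$

Write $|X\wedge Z|^2=|X|^2|Z|^2-\langle X,Z\rangle^2$, and let subscripts on $E$ denote derivatives. Since the sectional curvature is at most $-1$,

$$
\rho^2\Delta_0E-\rho E_\rho\ge4(|P|^2+|Q|^2)-|Z|^2+4|X\wedge Z|^2 . \tag{29}
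$$

The first derivatives of $E$ satisfy

$$
\rho E_\rho-|Z|^2=2\langle X,P\rangle+2\langle Z,Q\rangle,\qquad \rho E_z+\langle X,Z\rangle=2\langle X,Q\rangle-2\langle Z,P\rangle .
$$

The pairs $(X,Z)$ and $(-Z,X)$ are orthogonal, and each has squared norm $E$. Bessel's inequality for the pair $(P,Q)$ therefore gives

$$
4E(|P|^2+|Q|^2)\ge(\rho E_\rho-|Z|^2)^2+(\rho E_z+\langle X,Z\rangle)^2 .
$$

Insert this in (29), discard the non-negative terms quadratic in $E_\rho$ and $E_z$, and use $|Z|^4+\langle X,Z\rangle^2=E|Z|^2-|X\wedge Z|^2$. Wherever $E>0$, the result is

$$
\rho^2\Delta_0E-\rho E_\rho+\frac{2\rho}{E}\big(|Z|^2E_\rho-\langle X,Z\rangle E_z\big)\ge\Big(4-\frac1E\Big)|X\wedge Z|^2 . \tag{30}
$$

The right side is non-negative for $E>1/4$. By Hopf's strong maximum principle, if $E$ attains a maximum of at least $1$ in $\rho>0$, then $E$ is constant.

To find the boundary values, write

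$$
E=\frac{N^2|dR|_{\bar g}^2+N^2R^2W}{|N\,dR+R\,dN|_{\bar g}^2}.
$$

Conditions 1 and 2 give $E\to1$ on the open axes and $E\to0$ on the open horizon intervals. At a pole, $dN$ and $dR$ are orthogonal. The denominator is then $(1+o(1))(N^2|dR|^2+R^2|dN|^2)$, so $\limsup E\le1$. At infinity, condition 3 and $R=\rho/N$ give $E\to1$.

If $E\ge1$ at some interior point, $E$ would thus attain an interior maximum and be constant. This contradicts $E\to0$ on the horizons. Hence $E<1$ and $K<0$.

### B. The foliation

Let $\mathcal B$ be the half-plane together with its open axes. It is complete in the metric $h$, because $N$ vanishes linearly at the horizons and $h$ is asymptotically Euclidean. By reflection symmetry the axes are geodesics, and the double of $\mathcal B$ across them is a smooth complete surface with $K\le0$.

The universal cover $\mathcal S$ of the double is therefore a Cartan-Hadamard surface. It contains a copy of $\mathcal B$ as a convex set bounded by $n+1$ disjoint complete geodesics. Reflection in any one of them is an isometry of $\mathcal S$.

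The distance from $\mathcal A_-$ tends to infinity at both ends of $\mathcal A_+$. At the far end this follows because $h$ is asymptotically Euclidean. At the other end, a path starting at $\bar g$-distance $\epsilon$ from the pole must leave a fixed neighbourhood of the pole. There $N$ is at most a constant times the distance to the pole, so the $h$-length of the path grows at least like $\log(1/\epsilon)$.

There is thus a shortest segment $\Gamma_0\subset\mathcal B$ joining $\mathcal A_-$ to $\mathcal A_+$, and it meets both at right angles. It represents a polar photon orbit around all the holes, and it separates the horizons and inner axes from infinity.

Extend $\Gamma_0$ to a complete geodesic of $\mathcal S$ with arc length $\ell$. Let $r_*$ be the signed distance from this geodesic, positive towards infinity. Fermi coordinates about a geodesic are global on a Cartan-Hadamard surface, so $h=dr_*^2+J^2d\ell^2$ everywhere. Here $\partial_{r_*}^2J=-KJ$, with $J=1$ and $\partial_{r_*}J=0$ at $r_*=0$. Since $K\le0$, this gives

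$$
ds^2=N^2\big(-du\,dv+J^2d\ell^2\big)+R^2(d\phi-\omega\,dt)^2,\qquad J\ge1 . \tag{31}
$$

The axes $\mathcal A_\pm$ are lines of constant $\ell$, and reflection in them preserves $r_*$. So $r_*$ is smooth across them as a spacetime function. For $r_*\ge0$ its level sets in a slice of constant $t$ are spheres. There $r_*$ is the distance from the compact set $\Gamma_0$, so $r_*/\varrho\to1$.

Finally, suppose that some solution $r_*$ were smooth across every axis, in the sense that its even extension is smooth. It would lift to a function with unit gradient on $\mathcal S$. The gradient flow is complete, so it identifies $\mathcal S$ with $\mathbb R\times\{r_*=0\}$. The second factor is a line, because $\mathcal S$ is connected and simply connected. Each axis is a flow line, and of any three flow lines one separates the other two. But all $n+1$ axes border the connected interior of $\mathcal B$. Hence $n=1$, which completes the proof.

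## VII. Conclusion

We have shown that accelerating Kerr-Newman-(A)dS black holes carry an analytic double null foliation from conformal infinity down to the radius (17). Closed timelike curves prevent any optical function from covering a larger radial range. For asymptotically flat spacetimes we have also removed the need for separability: the field equations force $K<0$, and the light cones (31) can fail to be smooth in the exterior only on the axis segments between the holes.

Two questions remain. The argument of section VI uses $\Lambda=0$ and covers only the exterior, and we have not extended it beyond either restriction. Also, for $\alpha\ne0$ our cones are normalized on the sphere $r=1/\alpha$. Applications to complexity would require a separate study of the cones that start from a constant-$t$ cut of the conformal boundary.

## Appendix: The region beyond $r=1/\alpha$

Let $\alpha>0$. We verify the criterion of section IV A on $[-\psi_\alpha,\psi_\alpha]$, and hence on its subintervals. On this interval $w\le0$, and $D>0$ by (9). Therefore

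$$
Y=Y_\alpha+\frac{Dw}{A}\le Y_\alpha,\qquad Y_\alpha\equiv-\frac CA .
$$

We first show that

$$
Y_\alpha\le\sin^2\frac{\pi}{12}=\frac{2-\sqrt3}{4}. \tag{A1}
$$

We may assume $Y_\alpha>0$. Then (11) gives $D>0$ on $(\psi_\alpha,\pi/2)$. By the horizon assumption and Rolle's theorem, $Dw$ has a critical point in that interval. Since $w$ and $w'$ are positive, $D'<0$ there. Hence $\psi<\pi/4$ at that point, so $\alpha<\nu<1$.

Put $\nu=\tanh\zeta$, $x_0=\tanh\zeta_0$ and $\delta=\zeta-\zeta_0$. Equation (11) and $w=\alpha^2(1-\nu^2)/(\alpha^2+\nu^2)$ give

$$
Dw=A\alpha^2\,(Y_\alpha+\sinh^2\delta)\Big(\frac{1-\nu^2}{\alpha^2+\nu^2}\Big)^2 .
$$

At the critical point the logarithmic derivative in $\zeta$ vanishes, so

$$
\frac{\sinh2\delta}{Y_\alpha+\sinh^2\delta}=\frac{4\nu(1+\alpha^2)}{\alpha^2+\nu^2}\ge4 .
$$

The inequality holds because $(\nu-\alpha^2)(1-\nu)\ge0$. It follows that

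$$
Y_\alpha\le\tfrac12-\tfrac14(2\cosh2\delta-\sinh2\delta)\le\tfrac12-\tfrac{\sqrt3}4,
$$

which is (A1).

By (10), $1-d=A(1-2Y_\alpha)>0$. Hence $\alpha^2\le d<1$ and $A\le1+d<2$. In particular the interval has length $2\psi_\alpha<\pi/2$.

In view of (A1), condition (18) follows once we know that $|\{Y>0\}|\le5\pi/12$. This is immediate if $\psi_\alpha\le\pi/6$. Otherwise, on $[-\pi/12,0]$ we have $D\ge1$ and

$$
-w\ge\tfrac14-\sin^2\tfrac{\pi}{12}>2\sin^2\tfrac{\pi}{12}.
$$

Thus $Y<0$ on that subinterval, and $|\{Y>0\}|\le\pi/2-\pi/12$, as required.
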